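\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\La}{\Lambda}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\vs}{\varsigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Sharp criteria for the stability of regime-switching diffusion processes in a countable state space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regime-switching diffusion with finitely many regimes is stable when its Lyapunov coefficients have a negative average. We determine when this criterion survives for state-dependent switching in a countable state space. We prove it, together with its counterpart for instability, for every recurrent limiting chain, allowing unbounded rates and unbounded coefficients. The hypotheses are a Dini condition on the rates and a growth condition on the noise, and we show that neither can be weakened. For a positive recurrent chain and bounded coefficients, we give a necessary and sufficient condition for the validity of the criterion in terms of the chain, the coefficients and the modulus of continuity of the rates. As an application, we identify the stability threshold of asymptotically homogeneous nonlinear systems with a Lyapunov exponent of the averaged system.
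\end{abstract}

\noindent AMS subject Classification (2020): 60J27, 60J60, 93E15\\
\textbf{Keywords}: Regime-switching diffusions, Stability, State-dependent switching, Dini condition, Averaging

\section{Introduction}

A regime-switching diffusion process (\textbf{RSDP}) is a pair $(X_t,\La_t)$. The coefficients of the diffusion $(X_t)$ are selected by the jump process $(\La_t)$, whose rates $q_{ij}(X_t)$ may in turn depend on the diffusion. This work concerns the stability in probability of a common equilibrium $x=0$; see \cite{KZY,MY,YZ} for background. The behavior in regime $i$ is usually summarized by an inequality
\begin{equation}\label{intro}
L^{(i)}\rho\le\beta_i\,g(\rho),
\end{equation}
where $L^{(i)}$ is the generator in that regime and $\rho$ vanishes only at $0$. Let $\mu$ be the invariant measure of the \emph{frozen chain}, which has rates $q_{ij}(0)$. The basic question is whether $\mu(\beta):=\sum_i\mu_i\beta_i<0$ implies stability.

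Shao and Xi \cite[Theorem 2.4]{SX} proved such a criterion for nonlinear systems with finitely many regimes and state-independent switching. For countably many regimes they replaced the average by stronger conditions: an M-matrix condition for bounded rates, and an eigenvalue condition for reversible state-independent switching. The closest later work is that of Nguyen and Yin \cite{NY}, who obtained the averaged criterion in a countable space. They assume bounded rates, bounded $(\beta_i)$, and, in the nonlinear case, $|\sigma^*\nabla\rho|\le Cg(\rho)$. They also need either strong ergodicity of the frozen chain or $\limsup_{i\to\infty}\beta_i<0$. Shao \cite{Sh} bounds state-dependent switching with bounded rates between two Markov chains. The theory of average Lyapunov functions \cite{BS,FS} covers very general processes, but relies on compactness or on Lyapunov functions that control the noncompact directions of the whole process.

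One would like to say that $\mu(\beta)<0$ and continuity of the rates at $0$ always suffice. We show that this is false, and we find what has to be added. Our main criterion, Theorem \ref{main}, needs only recurrence of the frozen chain. In the setting of \eqref{intro}, if the rates have modulus of continuity $\varpi(\rho)$ at the origin, the additional condition is
\[
\int_0\frac{\varpi(y)}{g(y)}\,\dd y<\infty .
\]
For $g(y)=y^\gamma$ with $\gamma>1$ we also require $|\sigma^*\nabla\rho|^2=O(\rho^{\gamma+1})$. For $g(y)=y$ no condition on the noise is needed. Theorem \ref{exact} shows that, for bounded coefficients, the Dini condition is necessary for \emph{every} positive recurrent frozen chain, except when the time averages of $\beta$ become negative uniformly in the initial regime. In that case continuity is enough. Theorem \ref{noise} shows that the order of the noise is optimal, even for state-independent switching.

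A simple example illustrates these results. Let the frozen chain be the birth-death chain on $\{0,1,\dots\}$ with birth rate $1$ and death rate $2$, and let
\[
\dd X_t=\beta_{\La_t}|X_t|^{\gamma-1}X_t\,\dd t,\qquad \beta_0=-2,\quad \beta_i=1\ \ (i\ge1),\qquad\gamma\ge1,
\]
near the origin. Then $\mu(\beta)=-1/2$. The chain is not strongly ergodic and $\limsup_i\beta_i>0$, so \cite{NY} does not apply. If $\gamma<2$, the origin is asymptotically stable in probability whenever $\sup_i\sum_j|q_{ij}(x)-q_{ij}(0)|=O(|x|)$. If $\gamma\ge2$, some Lipschitz perturbation of the rates drives every nonzero trajectory out of a fixed ball almost surely (Remark \ref{rem-g}).

The proof of the main criterion observes the process at the returns of the frozen chain to one state, and then uses a Lyapunov function in the manner of Lamperti \cite{La}. Embedded chains were used in this way for a finite modulating space in \cite{GW}, and the role of integrably dominated jumps in transience is known from \cite{FD}. Here the Lyapunov function is built from the probability that a cycle goes wrong, so a first moment of the cycle suffices.

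Section 2 contains the criteria for stability and instability. Section 3 proves that their conditions are necessary. Section 4 treats asymptotically homogeneous systems and sharpens \cite[Theorem 2.8]{SX} in every dimension $d\ge2$.

\section{Criteria based on renewal cycles and bounded correctors}

Let $\M$ be finite or countable, with at least two elements. We consider
\begin{equation}\label{sde}
\dd X_t=b(X_t,\La_t)\,\dd t+\sigma(X_t,\La_t)\,\dd B_t,\qquad X_0=x\in\R^d,
\end{equation}
where $(\La_t)$ jumps from $i$ to $j$ at rate $q_{ij}(X_t)$. Write $Q_x=(q_{ij}(x))$ and $Q=(q_{ij})=Q_0$. The following conditions are assumed throughout.
\begin{itemize}
\item[(H2.1)] For each $i$, the functions $b(\cdot,i)$ and $\sigma(\cdot,i)$ are locally Lipschitz and vanish at $0$.
\item[(H2.2)] The matrices $Q_x$ are conservative, with Borel entries, and each $q_i(x)=-q_{ii}(x)$ is locally bounded. The matrix $Q$ is irreducible and recurrent. Its invariant measure $\mu$ is normalized to be a probability when it is finite.
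\item[(H2.3)] The process $(X_t,\La_t)$ is nonexplosive.
\end{itemize}
By (H2.1), a trajectory starting from $x\ne0$ never reaches $0$. The problem is local, so we work in a punctured ball $D=\{0<|x|\le r_0\}$, which we shrink when needed. In examples, the coefficients are given near $0$ and cut off elsewhere.

Let $\tau_r=\inf\{t:|X_t|\ge r\}$. As in \cite{Kh,SX}, the origin is \emph{stable in probability} if $\p_{x,i}(\tau_r<\infty)\to0$ as $x\to0$ for all $r>0$ and $i\in\M$, and \emph{unstable in probability} otherwise. It is \emph{asymptotically stable in probability} if it is stable and $\p_{x,i}(X_t\to0)\to1$ as $x\to0$ for every $i$. With $a=\sigma\sigma^*$, put
\[
L^{(i)}f=\tfrac12\operatorname{tr}\big(a(\cdot,i)\nabla^2f\big)+b(\cdot,i)\cdot\nabla f,\qquad
\Gamma^{(i)}f=|\sigma(\cdot,i)^*\nabla f|^2,\qquad
R(x,i)=\sum_{j\ne i}|q_{ij}(x)-q_{ij}|.
\]
The generator of the pair is $\mathscr A=L^{(i)}+Q_x$. A \emph{modulus} is a nondecreasing function $\omega:(0,\infty)\to[0,\infty)$ with $\omega(0+)=0$.

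We use the usual coupling by Poisson measures. Let $N_{ij}$, $i\neq j$, be independent unit-intensity Poisson measures on $(0,\infty)^2$, independent of $B$. At a point $(t,z)$ of $N_{ij}$, the process $\La$ jumps to $j$ if $\La_{t-}=i$ and $z\le q_{ij}(X_t)$. The frozen chain $\hL$ is built from the same measures with the rates $q_{ij}$, and $\hL_0=\La_0$. Let $\kappa=\inf\{t:\La_t\ne\hL_t\}$. This is the first time that a relevant point has $z$ between $q_{ij}$ and $q_{ij}(X_t)$. The compensation formula therefore gives, for each stopping time $S$,
\begin{equation}\label{couple}
\p(\kappa\le S,\ \kappa<\infty)=\E\int_0^{S\wedge\kappa}R(X_t,\hL_t)\,\dd t.
\end{equation}
If $\hL_0=o$, let $0=T_0<T_1<\cdots$ be the successive return times of $\hL$ to $o$. We shall use the cycle formula
\begin{equation}\label{cycle}
\E_o\int_0^{T_1}f(\hL_t)\,\dd t=\frac{\mu(f)}{q_o\mu_o},\qquad f\in L^1(\mu).
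\end{equation}
We write $H_F$ for the hitting time of a set or state $F$ by $\hL$. For constants $\beta_i$ we put $A_t=\int_0^t\beta_{\hL_u}\dd u$.

The individual regimes are described by one of two conditions, indexed by a sign $\vs=\pm1$.
\begin{itemize}
\item[(A$_\vs$)] There are a positive $h\in C^2(D)$ with $h(x)\to0$ as $x\to0$, numbers $K_i>0$ with $\mu(K)<\infty$, and functions $\beta_i\in C^2(D)$ with $|\beta_i|\le K_i$, such that on $D$
\begin{equation}\label{A}
\vs L^{(i)}\log h\le\beta_ih,\qquad L^{(i)}\log h\le K_ih,\qquad\Gamma^{(i)}\log h\le K_ih.
\end{equation}
All but finitely many $\beta_j$ are constant, and each $\beta_j$ satisfies
\begin{equation}\label{slow}
\lim_{x\to0}\ \sup_iK_i^{-1}\big(|L^{(i)}\beta_j|+\Gamma^{(i)}\beta_j\big)(x)=0.
\end{equation}
\end{itemize}
For $\vs=1$, the second inequality in \eqref{A} follows from the first. Nonconstant $\beta_j$ are needed only in Section 4. For a drift of order $|x|^\gamma$ with $\gamma>1$, the typical choice is $h=|x|^{\gamma-1}$. Corollary \ref{cor} explains the relation to \eqref{intro}.

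\subsection{State-dependent RSDP with a recurrent frozen chain}

In this subsection we assume (A$_\vs$) together with
\begin{gather}
\limsup_{x\to0}\sum_i\mu_i\beta_i(x)<0,\label{neg}\\
R(x,i)\le K_i\,\omega(h(x))\ \text{ on }D\times\M,\qquad\int_0^1\frac{\omega(s)}{s^2}\,\dd s<\infty,\label{dini}
\end{gather}
for some modulus $\omega$. We first estimate a single cycle. Fix $o\in\M$, start from $(x,o)$, and set
\[
s=h(x),\quad Y_t=\log h(X_t),\quad I_t=\int_0^tK_{\hL_u}\dd u,\quad\eta=I_{T_1}.
\]
Let $M$ be the local martingale part of $Y$, and define
\[
\zeta=T_1\wedge\kappa\wedge\inf\{t:|M_t|=\tfrac12\}\wedge\inf\{t:sI_t=\tfrac16\},\qquad G=\{\zeta=T_1<\kappa\}.
\]
The law of $\eta$ does not depend on $x$, and $\E\eta<\infty$ by \eqref{cycle}. Since $\int_0^\infty(1\wedge s\eta)^2s^{-2}\dd s=2\eta$, the positive nondecreasing function
\[
\Theta(s)=\omega(es)+\E(1\wedge s\eta)^2
\qquad\text{satisfies}\qquad\int_0^e\frac{\Theta(s)}{s^2}\,\dd s<\infty.
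\]

\begin{lem}\label{one}
There are $c,C>0$ and $s_0\in(0,1]$ such that, whenever $s\le s_0$:
\begin{itemize}
\item[\rm(i)] $X_t\in D$ and $Y_t\le Y_0+1$ for $t\le\zeta$;
\item[\rm(ii)] $\p(G^c)\le C\Theta(s)$;
\item[\rm(iii)] $\vs(Y_\zeta-Y_0)\le Z$ for a random variable $Z$ with $|Z|\le2$, $\E Z\le-cs$ and $\E Z^2\le Cs$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Take $es_0<\min_{|y|=r_0}h(y)$. As long as $t\le\zeta$ and $Y$ has not exceeded $Y_0+1$, \eqref{A} gives $Y_t-Y_0\le esI_t+|M_t|\le e/6+1/2<1$. Continuity proves (i).

(ii) By (i), $\langle M\rangle_\zeta\le esI_\zeta\le e(1\wedge s\eta)$. The Burkholder--Davis--Gundy inequality gives
\[
\p(|M_\zeta|=\tfrac12)\le16\,\E M_\zeta^4\le C\,\E(1\wedge s\eta)^2.
\]
Moreover, $\p(sI_\zeta=\frac16)\le36\,\E(1\wedge s\eta)^2$, and $\p(\kappa\le\zeta)\le\omega(es)\E\eta$ by \eqref{couple}. These three events cover $G^c$.

(iii) For $t\le\zeta$, write $\vs(Y_t-Y_0)=S_t-J_t$, where
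\[
S_t=\int_0^t\beta_{\hL_u}(X_u)h(X_u)\,\dd u+\vs M_t.
\]
By \eqref{A}, $J$ is nondecreasing, and $J_0=0$. The variable $S^*=\sup_{t\le\zeta}|S_t|$ satisfies $S^*\le1$ and, by Doob's inequality, $\E(S^*)^2\le Cs$. Since $|e^v-1|\le e|v|$ for $v\le1$, we have $|h(X_t)-s|\le es(S^*+J_\zeta)$ for $t\le\zeta$. As $esI_\zeta<1$, the term $-J_\zeta$ absorbs the part of the error that contains $J_\zeta$. Hence
\[
\vs(Y_\zeta-Y_0)\le Z:=s\int_0^\zeta\beta_{\hL_u}(X_u)\,\dd u+\vs M_\zeta+esI_\zeta S^*.
\]
The bounds $|Z|\le2$ and $\E Z^2\le Cs$ follow from $sI_\zeta\le\frac16\wedge s\eta$ and the bounds on $M$.

To estimate the mean, let
\[
\Delta=\max_j\ \sup_{u\le\zeta}K_j^{-1}|\beta_j(X_u)-\beta_j(x)|\le2.
\]
Only finitely many $j$ contribute. By (i), \eqref{slow}, It\^o's formula and Doob's inequality, $\Delta\to0$ in probability as $x\to0$. Since $\E M_\zeta=0$, formula \eqref{cycle} gives
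\[
\Big|\frac{\E Z}s-\frac1{q_o\mu_o}\sum_i\mu_i\beta_i(x)\Big|\le\E\big[\eta\,(\Delta+\one_{G^c}+eS^*)\big].
\]
The second factor is bounded and tends to $0$ in probability, while $\eta$ has a fixed integrable law. So the right side tends to $0$, and \eqref{neg} completes the proof.
\end{proof}

\begin{thm}\label{main}
Assume {\rm(A$_\vs$)}, \eqref{neg} and \eqref{dini}.
\begin{itemize}
\item[\rm(i)] If $\vs=1$, the origin is asymptotically stable in probability. More precisely, for all $r>0$ and $o\in\M$,
\[
\lim_{x\to0}\p_{x,o}\big(\tau_r=\infty,\ X_t\to0,\ \La\equiv\hL\big)=1.
\]
\item[\rm(ii)] If $\vs=-1$, the origin is unstable in probability. More precisely, for all $o\in\M$,
\[
\lim_{r\to0}\ \inf_{0<|x|<r}\p_{x,o}(\tau_r<\infty)=1.
\]
\end{itemize}
\end{thm}

\begin{proof}
Take $c,C,s_0$ from Lemma \ref{one}, put $\ve=1\wedge(c/(8C))$, and define
\[
\phi(y)=\int_{-\infty}^1e^{-\ve|y-z|}e^{-z}\Theta(e^z)\,\dd z,\qquad\Phi(w)=\int_{-\infty}^w\phi(\vs v)\,\dd v.
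\]
The function $\phi$ is positive, continuous and integrable on $\R$. Thus $\Phi$ is bounded and increasing. Integrating over $[y,y+1]$ only, we get
\begin{equation}\label{dom}
\Theta(e^y)\le e^2\,e^y\phi(y),\qquad y\le0.
\end{equation}
Also $e^{-\ve|u|}\le\phi(y+u)/\phi(y)\le e^{\ve|u|}$, which implies
\begin{equation}\label{taylor}
\Phi(\vs y+z)\le\Phi(\vs y)+\phi(y)(z+4\ve z^2),\qquad|z|\le2.
\end{equation}

Fix $y^*\le\log s_0$ and suppose $y_0:=Y_0\le y^*$. Run the cycles one after another, with the $n$th starting at $T_n$. Let $y_{n+1}$ be the value of $Y$ at the time $\zeta$ of that cycle, and say that the cycle \emph{fails} if its event $G$ does not occur. Stop at the first index $N$ for which $y_N>y^*$ or cycle $N-1$ has failed. For $n<N$ we have $\La_{T_n}=\hL_{T_n}=o$ and $Y_{T_n}=y_n\le y^*$. The strong Markov property, Lemma \ref{one} and \eqref{taylor} give, on $\{n<N\}$,
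\begin{equation}\label{super}
\E\big[\Phi(\vs y_{n+1})\mid\mathscr F_{T_n}\big]\le\Phi(\vs y_n)-\tfrac c2e^{y_n}\phi(y_n).
\end{equation}
Let $\Sigma=\sum_{n<N}e^{y_n}\phi(y_n)$, and let $F$ be the event that one of these cycles fails. By Lemma \ref{one}(ii) and \eqref{dom},
\begin{equation}\label{fail}
\p(F)\le Ce^2\,\E\Sigma.
\end{equation}
By \eqref{super}, $\E\Sigma<\infty$. Since $\phi$ is positive and continuous and $y_n\le y^*$ for $n<N$, it follows that
\begin{equation}\label{down}
y_n\to-\infty\quad\text{a.s.\ on }\{N=\infty\}.
\end{equation}

(i) Let $\vs=1$. Then \eqref{super} gives $\E\Sigma\le2\Phi(y_0)/c$. With \eqref{fail} and the maximal inequality for nonnegative supermartingales, we obtain
\[
\p(N<\infty)\le\Big(\frac{2Ce^2}c+\frac1{\Phi(y^*)}\Big)\Phi(y_0)\longrightarrow0\qquad(x\to0).
\]
On $\{N=\infty\}$ we have $\La\equiv\hL$, and $Y_t\le y_n+1$ for $T_n\le t\le T_{n+1}$. So $h(X_t)\le e^{y^*+1}$ for all $t$, and $X_t\to0$ by \eqref{down}. It remains to choose $y^*$ so that $e^{y^*+1}<\min_{r\wedge r_0\le|y|\le r_0}h(y)$.

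(ii) Let $\vs=-1$. By Lemma \ref{one}, $y^*+1-y_{n\wedge N}$ is a nonnegative supermartingale, so it has a finite limit. Comparing with \eqref{down} shows that $N<\infty$ a.s. Since $y_{n\wedge N}\le y^*+1$, \eqref{super} gives
\[
\frac c2\,\E\Sigma\le\Phi(-y_0)-\Phi(-y^*-1)\le\int_{-\infty}^{y^*+1}\phi(y)\,\dd y.
\]
Off $F$, the process $Y$ exceeds $y^*$. Take $e^{y^*}=\sup_{0<|y|\le r}h(y)$. Then $\p(\tau_r=\infty)\le\p(F)$, which by \eqref{fail} tends to $0$ as $r\to0$, uniformly in $0<|x|<r$.
\end{proof}

We now return to \eqref{intro}. Let $g\in C^1([0,1])$ be nondecreasing and vanish only at $0$, and put $U(y)=\int_y^1\dd z/g(z)$. Then $U(0+)=\infty$.

\begin{cor}\label{cor}
Let $Q$ be positive recurrent, and let $\rho\in C^2(D)$ be positive with $\rho(x)\to0$ as $x\to0$. Suppose \eqref{intro} holds with constants $\beta_i$ such that $\mu(\beta^+)<\infty$ and $\mu(\beta)\in[-\infty,0)$. Suppose that, for some $K_i>0$ with $\mu(K)<\infty$ and some modulus $\varpi$,
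\begin{equation}\label{dinig}
R(x,i)\le K_i\,\varpi(\rho(x)),\qquad\int_0^1\frac{\varpi(y)}{g(y)}\,\dd y<\infty.
\end{equation}
Assume one of the following:
\begin{itemize}
\item[\rm(a)] $g(y)=y$;
\item[\rm(b)] $\Gamma^{(i)}\rho\le K_i\,g(\rho)^2$;
\item[\rm(c)] $g$ is log-concave and $\Gamma^{(i)}\rho\le K_i\,g(\rho)^2U(\rho)$.
\end{itemize}
Then the origin is asymptotically stable in probability. In cases {\rm(a)} and {\rm(b)},
\begin{equation}\label{rate}
\lim_{x\to0}\p_{x,i}\Big(\liminf_{t\to\infty}\frac{U(\rho(X_t))}t\ge-\mu(\beta)\Big)=1.
\end{equation}
\end{cor}

\begin{proof}
In cases (b) and (c), we may replace $\beta$ by $\beta\vee(-n)$ for large $n$ when proving stability. Put $h=1/U(\rho)$. Evaluating $g,g',U$ at $\rho$, we find
\begin{equation}\label{change}
\Gamma^{(i)}\log h=\frac{\Gamma^{(i)}\rho}{g^2U}\,h,\qquad
L^{(i)}\log h\le\Big(\beta_i+\frac{\Gamma^{(i)}\rho}{2g^2U}(1-g'U)\Big)h.
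\end{equation}
In case (b), the last term in parentheses is at most $K_i/(2U)$. In case (c), $g(z)\le g(y)e^{(z-y)g'(y)/g(y)}$, and $g'/g\to\infty$ at $0$. Therefore
\[
g'(y)U(y)\ge1-e^{-(1-y)g'(y)/g(y)}\to1\qquad(y\to0).
\]
In both cases, for every $\ve>0$, condition (A$_1$) holds near $0$ with coefficients $\beta_i+\ve K_i$ and an enlarged $K$. The substitution $s=1/U(y)$ turns \eqref{dinig} into \eqref{dini}, so Theorem \ref{main} applies.

In case (b), $U$ is convex. On the event in Theorem \ref{main}(i), It\^o's formula thus gives
\[
U(\rho(X_t))\ge U(\rho(x))-A_t-M'_t,
\]
where $M'$ is a continuous local martingale with $\langle M'\rangle_t\le I_t=O(t)$. Since $M'_t/t\to0$ and $A_t/t\to\mu(\beta)$, we obtain \eqref{rate}.

In case (a), $\rho(X_t)e^{-A_t}$ is a nonnegative local supermartingale up to $\kappa\wedge\tau_{r_0}$. With probability at least $1-\rho(x)^{1/2}$, it stays below $\rho(x)^{1/2}$ until that time. Choose $0<c<-\mu(\beta)$, so that $\sup_t(A_t+ct)<\infty$ a.s. For small $\ve>0$, let $S=\inf\{t:\rho(X_t)\ge\ve e^{-ct}\}$. Then $\p(S<\infty,\ S\le\kappa)\to0$ as $x\to0$. Invariance of $\mu$ gives $\E_iK_{\hL_t}\le\mu(K)/\mu_i$, so by \eqref{couple},
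\[
\p(\kappa\le S,\ \kappa<\infty)\le\frac{\mu(K)}{c\mu_i}\int_0^\ve\frac{\varpi(y)}y\,\dd y.
\]
Letting $x\to0$ and then $\ve\to0$ proves asymptotic stability. The boundedness of $\rho(X_t)e^{-A_t}$ gives \eqref{rate}.
\end{proof}

\begin{rem}
For $g(y)=y^\gamma$ with $\gamma>1$, condition (c) amounts to $\Gamma^{(i)}\rho\le CK_i\rho^{\gamma+1}$. The corresponding condition in \cite{NY} is $\Gamma^{(i)}\rho\le C\rho^{2\gamma}$. A rate of the form \eqref{rate}, with an unspecified positive constant, was obtained in \cite{NY}. The constant $-\mu(\beta)$ is attained by $\dot X=\beta_{\La}g(X)$.

In case (a), condition \eqref{dinig} follows from the standing hypothesis (H2.1) of \cite{SX} whenever $\rho\ge c|x|^p$. Indeed, that hypothesis gives $R(x,i)\le C(n|x|+n^{-2})$ for every $n$, and hence $R(x,i)\le C'|x|^{2/3}$. For $\beta\in L^1(\mu)$, the eigenvalue condition of \cite[Theorem 3.2]{SX} implies $\mu(\beta)<0$, by testing it on a constant function. The corollary shows that reversibility and the assumptions on the eigenfunction can be dropped there. The same is true for instability. If the switching is state-independent, $L^{(i)}\rho\le\beta_i\rho$, $\mu(\beta)<0$ and $\rho\to\infty$ at $0$, then the boundedness of $\rho(X_t)e^{-A_t}$ forces $\tau_r<\infty$ a.s.\ for small $r$.
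\end{rem}

\subsection{State-dependent RSDP with uniformly negative averages}

The Dini condition can be dropped when a suitable Poisson inequality has a bounded solution. The Lyapunov function below is of the type used in \cite[Theorem 2.4]{SX} and \cite[Theorem 3.1]{NY}. Let $P_t$ be the semigroup of $\hL$, and write $\beta(x)=(\beta_j(x))_{j\in\M}$.

\begin{thm}\label{unif}
Assume {\rm(A$_\vs$)} with $K_i\equiv K$, and one of the following:
\begin{itemize}
\item[\rm(a)] $\sup_iR(x,i)\to0$ as $x\to0$, and for some $T>0$,
\[
\limsup_{x\to0}\ \sup_i\frac1T\int_0^T\big(P_t\beta(x)\big)(i)\,\dd t<0;
\]
\item[\rm(b)] $\M$ is infinite, $R(x,i)\to0$ as $x\to0$ for each $i$, and the $\beta_i$ are constants with $\mu(\beta)<0$ and $\limsup_{i\to\infty}\beta_i<0$.
\end{itemize}
If $\vs=1$, the origin is asymptotically stable in probability, uniformly in the initial regime. If $\vs=-1$, then $\tau_r<\infty$ a.s.\ for all small $r$ and all $x\ne0$.
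\end{thm}

\begin{proof}
We first find a bounded $\xi$ and $c>0$ such that
\begin{equation}\label{corr}
Q_x\xi(i)+\beta_i(x)\le-c\qquad\text{for all $i$ and all small $x$}.
\end{equation}
In case (a), let $\xi(x)=\int_0^T(1-t/T)P_t\beta(x)\,\dd t$. The backward equation gives
\[
Q\xi+\beta=\frac1T\int_0^TP_t\beta\,\dd t.
\]
Since $|Q_x\xi(i)-Q\xi(i)|\le2\|\xi\|_\infty R(x,i)$, this proves \eqref{corr}.

In case (b), choose $c>0$ and a function $f\ge\beta+2c$ with finite support $F_0$ and $\mu(f)<0$. For a finite set $F\supset F_0$, put $\xi_i=\E_i\int_0^{H_{F^c}}f(\hL_t)\,\dd t$. For $i\in F_0$, the strong Markov property at the first return to $i$ gives
\[
\p_i(H_{F^c}<T_1)\,\xi_i=\E_i\int_0^{T_1\wedge H_{F^c}}f(\hL_t)\,\dd t.
\]
By \eqref{cycle}, the right side is negative when $F$ is large. For such $F$ we have $\xi\le0$ on $F_0$, and hence everywhere. Outside $F$ we have $\xi=0$, so $Q_x\xi\le0=-f$ there. On $F$ we have $Q_x\xi\to Q\xi=-f$ as $x\to0$. This proves \eqref{corr}.

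In both cases, \eqref{slow} implies $\sup_i(|L^{(i)}\xi_i|+\Gamma^{(i)}\xi_i)\to0$ as $x\to0$. Choose $p\in(0,1)$ with $pK\le c$, and put
\[
V(x,i)=h(x)^{\vs p}\big(1+p\,\xi_i(x)h(x)\big).
\]
Near $0$, this function is comparable to $h^{\vs p}$ and, for fixed $\xi_i$, is increasing in $\vs\log h$. Thus \eqref{A} and \eqref{corr} give, uniformly in $i$ and for small $x$,
\[
\mathscr AV\le p\,h^{1+\vs p}\big(\beta_i+Q_x\xi(i)+\tfrac12pK+o(1)\big)\le-\tfrac14pc\,h^{1+\vs p}.
\]
For small $r$, the process $V(X_t,\La_t)$ stopped at $\tau_r$ is therefore a nonnegative supermartingale. On $\{\tau_r=\infty\}$ it has a finite limit, and $\int_0^\infty h(X_t)^{1+\vs p}\dd t<\infty$, so $\liminf_t h(X_t)=0$. For $\vs=-1$ these statements are incompatible, so $\tau_r<\infty$ a.s. For $\vs=1$ they give $X_t\to0$ on $\{\tau_r=\infty\}$, and the maximal inequality gives $\p_{x,i}(\tau_r<\infty)\le C_rh(x)^p$.
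\end{proof}

For constant $\beta_i$ with $\mu(\beta)<0$, the second condition in (a) holds for every strongly ergodic chain. By \eqref{change}, the theorem thus covers both situations treated in \cite{NY}, with larger noise and without bounded rates.

\section{Necessity of the conditions on the rates and the noise}

Fix an irreducible positive recurrent matrix $Q$, a bounded sequence $(\beta_i)$ and a modulus $\omega$. Let $\mathscr C(Q,\beta,\omega)$ be the class of all \textbf{RSDP}, in any dimension, with $Q_0=Q$ that satisfy (A$_1$) with these $\beta_i$ and a constant $K$, and for which $R(x,i)\le\omega(h(x))$. Define
\[
\beta^*=\inf_{t>0}\ \sup_i\frac1t\,\E_iA_t.
\]
Averaging over $i$ with respect to $\mu$ shows that $\beta^*\ge\mu(\beta)$.

\begin{thm}\label{exact}
The origin is asymptotically stable in probability for every system in $\mathscr C(Q,\beta,\omega)$ if and only if
\[
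\beta^*<0,\qquad\text{or}\qquad\mu(\beta)<0\ \text{ and }\int_0^1\frac{\omega(s)}{s^2}\,\dd s<\infty.
\]
If $\mu(\beta)<0\le\beta^*$ and the integral diverges, the class contains a one-dimensional system with $h=|x|$ such that, for some $r>0$, we have $\tau_r<\infty$ a.s.\ from every $(x,i)$ with $x\neq0$.
\end{thm}

\begin{proof}
Sufficiency follows from Theorems \ref{unif}(a) and \ref{main}. For necessity we use, with $\delta\in\{0,1\}$, the equation
\[
\dd X_t=\big(\beta_{\La_t}+\tfrac\delta2\big)X_t^2\,\dd t+\delta X_t^{3/2}\,\dd B_t\qquad\text{on }(0,1],
\]
extended symmetrically to negative $x$. It satisfies (A$_1$) with $h=|x|$. If the rates are $q_{ij}$, we call the system \emph{unperturbed}. In that case $U_t=1/X_t$ solves
\begin{equation}\label{U}
\dd U_t=-\dd A_t+\tfrac\delta2\,\dd t-\delta\sqrt{U_t}\,\dd B_t.
\end{equation}
If $\mu(\beta)\ge0$, take the unperturbed system with $\delta=0$. The increments of $A$ over cycles are i.i.d.\ and integrable with nonnegative mean. Hence $A_t\to-\infty$ has probability zero, and asymptotic stability fails.

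From now on, suppose that $\mu(\beta)<0\le\beta^*$ and that the integral diverges. Fix $o\in\M$.

\smallskip\noindent
\emph{Step 1. There are $\delta\in\{0,1\}$ and $u_0\ge1$ with the following property. For each $u>u_0$ there is a state $j(u)\ne o$ such that the unperturbed system, started in $j(u)$ with $u_0<U_0\le u$, reaches $U=u_0$ before $H_o$ with probability at least $1/4$.}

Let $m(v)=\sup_i\p_i(A\text{ hits }v)$ for $v>0$. Since $A$ is continuous, $m(v+v')\le m(v)m(v')$.

Suppose first that $m\equiv1$, and take $\delta=0$, $u_0=1$. As $A_t\to-\infty$ a.s., there is $v$ with $\p_o(A\text{ hits }v)\le1/4$. Choose $j$ with $\p_j(A\text{ hits }u+v)\ge1/2$. On this event, either $A$ hits $u$ before $H_o$, or it rises by $v$ after $H_o$. The first alternative therefore has probability at least $1/4$, which proves the claim.

Otherwise $m$ decays exponentially, and $C_1:=\sup_i\E_i\sup_tA_t<\infty$. Take $\delta=1$ and $a=8(3C_1+1)$. Choose $t_0$ with $\p_o(A_{t_0}>-2a)\le1/8$. Given $t>0$, the assumption $\beta^*\ge0$ provides $j$ with $\E_jA_{t+t_0}\ge-1$. If $S$ is the time at which $A$ hits $-a$, the strong Markov property gives
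\[
-1\le\E_jA_{t+t_0}\le2C_1-a\,\p_j(S\le t+t_0).
\]
Also $\p_j(A\text{ hits }a)\le C_1/a$. So $|A|$ reaches $a$ by time $t+t_0$ with probability at most $1/8$. If it does not, and $H_o\le t$, then $A_{H_o+t_0}-A_{H_o}>-2a$. Consequently,
\begin{equation}\label{stagn}
\p_j(\vartheta\le t)\le\tfrac14,\qquad\text{where }\vartheta=H_o\wedge\inf\{t':|A_{t'}|=a\}.
\end{equation}
Put $Z=U+A$ and $f(z)=\sqrt{\log z}$. Before $\vartheta$ we have $U\ge Z-a$. By \eqref{U}, the drift of $f(Z)$ at $Z=z$ is then at most
\[
\tfrac12f'(z)\Big[1-\Big(1-\frac az\Big)\Big(1+\frac1{2\log z}\Big)\Big].
\]
This is negative for $z\ge z_0$, where $z_0>a+e$ depends only on $a$. Set $u_0=z_0+a$.

Given $u>u_0$, choose $z_1$ with $f(z_1)\ge4f(u)$, and let $-c_1<0$ bound the drift from above on $[z_0,z_1]$. Let $S'$ be the exit time of $Z$ from $(z_0,z_1)$. For every initial regime and $U_0\in(u_0,u]$, optional stopping gives
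\[
\p(Z_{S'\wedge\vartheta}=z_1)\le\tfrac14,\qquad\E(S'\wedge\vartheta)\le f(u)/c_1.
\]
Take $t=4f(u)/c_1$, and let $j(u)$ satisfy \eqref{stagn}. With probability at least $1/4$ we have $S'\le t<\vartheta$ and $Z_{S'}=z_0$. On this event $U_{S'}\le u_0$, which proves the claim.

\smallskip\noindent
\emph{Step 2. The perturbation.} Let $w(u)$ be the average of $\omega(1/(uv))$ against a smooth probability density in $v\in(1,2)$. Then $w$ is smooth, positive and nonincreasing, $w(u)\le\omega(1/u)$, and $\int_1^\infty w=\infty$. Let $\chi_k(u)=\chi(2^{-k}u)$, $k\ge0$, be a smooth partition of unity on $[1,\infty)$, with $\chi$ supported in $[1/2,2]$.

For $0<|x|\le1$ and each $k$, add jumps from $o$ to $j(2^{k+1}+u_0)$ at rate $w(1/|x|)\chi_k(1/|x|)$. Leave all other rows unchanged. Then $R(x,i)\le\omega(|x|)$. The extra jumps have bounded total rate, so the system is nonexplosive and belongs to $\mathscr C(Q,\beta,\omega)$. Let $\tau=\inf\{t:U_t\le u_0\}$.

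\smallskip\noindent
\emph{Step 3. From any initial point, almost surely either $\tau<\infty$ or an extra jump occurs.} The probability of the contrary is $\E[e^{-\Xi_\infty};\tau=\infty]$, computed for the unperturbed system, where
\[
\Xi_t=\int_0^{t\wedge\tau}w(U_v)\one_{\{\hL_v=o\}}\,\dd v.
\]
Let $\ell_i=\E_iH_o$. Then $\ell_o=0$, $Q\ell=-1$ off $o$, and $Q\ell(o)<\infty$ by positive recurrence. Put
\[
\Psi(u)=\int_1^uw,\qquad V=\Psi\big(U+(\|\beta\|_\infty+1)\ell_{\hL}\big)\ge0.
\]
Concavity of $\Psi$ and \eqref{U} give $\mathscr AV\le Cw(U)\one_{\{\hL=o\}}$. Hence $V_{t\wedge\tau}-C\Xi_t$ is a local supermartingale. Stopped when $\Xi$ reaches $n$, it is bounded below and converges. Thus $V$, and with it $U$, is bounded on $\{\Xi_\infty<\infty,\ \tau=\infty\}$. On that event $w(U)$ is bounded away from zero, and recurrence gives $\Xi_\infty=\infty$. So the event is null, as required.

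\smallskip
After an extra jump, the system evolves as the unperturbed one until it returns to $o$. By Step 1, $\tau$ occurs before that return with conditional probability at least $1/4$. So the probability of $n$ extra jumps before $\tau$ is at most $(3/4)^{n-1}$. Together with Step 3, this gives $\tau<\infty$ a.s.
\end{proof}

\begin{rem}\label{rem-g}
If $\beta^*>0$, then $m\equiv1$, since $C_1<\infty$ would imply $\beta^*\le0$. The counterexample then has no noise. It works equally well for $\dot X=\beta_\La g(X)$, with $U_t=1+\int_{X_t}^1\dd y/g(y)$ in place of $1/X_t$. Hence, for every $g$ and every pair $(Q,\beta)$ with $\mu(\beta)<0<\beta^*$, the integral condition in \eqref{dinig} is necessary as well as sufficient.

For $g(y)=y^\gamma$, $\gamma\ge2$, and $\varpi(y)=y$, the added rates are Lipschitz in $x$ in the $\ell^1$ norm. Indeed, $w(U)=O(|x|)$, and differentiating $w(U)\chi_k(U)$ in $x$ costs a factor $O(1/|x|)$. The example in the introduction has $\beta^*=1$, so the claims made there follow from this remark and Corollary \ref{cor}.
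\end{rem}

We turn to the noise. For $\rho=|x|$ and $g(y)=y^2$, Corollary \ref{cor} allows $\sigma^2=O(|x|^3)$. No larger order can be allowed.

\begin{thm}\label{noise}
Let $k$ be a positive function with $k(r)\to\infty$ as $r\to0$. There is a state-independent \textbf{RSDP}
\[
\dd X_t=\beta_{\La_t}X_t|X_t|\,\dd t+\sigma(X_t,\La_t)\,\dd B_t,\qquad|X_t|\le1,
\]
with a positive recurrent chain, bounded rates, $|\beta_i|\le1$, $\mu(\beta)<0$ and $\sigma(x,i)^2\le k(|x|)|x|^3$, for which $\tau_1<\infty$ a.s.\ from every $x\ne0$.
\end{thm}

\begin{proof}
For $n\ge16$, put $\ell_n=1/(n\log^2n)$. Choose $t_n\ge2$ such that $t_{n+1}\ge2nt_n$ and $k\ge5n^4$ on $(0,1/t_n]$. The states are $o$ and $n',n''$ for $n\ge16$. The chain jumps from $o$ to $n'$ at rate $r_n=\ell_n/t_n$. It jumps from $n'$ to $n''$, and from $n''$ to $o$, at rate $1/t_n$. Set
\[
\beta_o=-1,\qquad\beta_{n'}=0,\qquad\beta_{n''}=1.
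\]
Then $\mu_{n'}=\mu_{n''}=\ell_n\mu_o$, and $\mu(\beta)=\mu_o(\sum_n\ell_n-1)<0$.

Choose smooth functions $\sigma_n$ vanishing outside $(1/n,1)$, with $\sigma_n^2\le5n$ everywhere and $\sigma_n^2\ge4n$ on $[3/(2n),1/2]$. Put $\sigma(x,n')=t_n^{-3/2}\sigma_n(t_n|x|)$, and let $\sigma=0$ in the other states. Then $\sigma(x,n')^2\le5n^4|x|^3\le k(|x|)|x|^3$ on its support.

Let $U=1/|X|$. It increases at unit speed in $o$ and decreases at unit speed in $n''$. In $n'$, it is constant unless it lies in $(t_n,nt_n)$, and it cannot leave that interval. In particular, each level $t_n>U_0$ is a.s.\ first reached in the state $o$.

Consider a visit to $n'$. In time units of $t_n$, the process $Z=t_n|X|$ is a martingale with diffusion coefficient $\sigma_n$, run for an independent exponential time $\mathsf e$ of mean one. If $Z_0=z\in[2/n,1)$, then
\[
\E\sigma_n(Z_{\mathsf e})^2=\E\int_0^{\mathsf e}\sigma_n(Z_t)^2\,\dd t=\E Z_{\mathsf e}^2-z^2\le1.
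\]
Hence $\p(3/(2n)<Z_{\mathsf e}<1/2)\le1/(4n)$. Since $\E Z_{\mathsf e}=z$, we get
\[
\p(Z_{\mathsf e}\ge1/2)\ge z-\frac7{4n}\ge\frac z8.
\]
If $Z_{\mathsf e}\ge1/2$, the ensuing visit to $n''$ drives $U$ to $1$ provided it lasts longer than $2t_n$, which has probability $e^{-2}$. Therefore an excursion through $n'$ and $n''$ that starts with $U\le u$, where $t_n\le u\le nt_n/2$, produces $\tau_1$ with probability at least $e^{-2}t_n/(8u)$. Throughout such an excursion $U<t_{n+1}$.

Now start from $U=t_n$ in the state $o$. Let $v$ be the time spent in $o$ before the first jump to some $m'$ with $m\ge n$. Up to that jump, $U\le t_n+v$. Since $\sum_{m\ge n}r_m\le2r_n$, the probability that $\tau_1$ occurs before $U$ reaches $t_{n+1}$ is at least
\[
\frac{e^{-2}}8\int_0^{(n/2-1)t_n}r_ne^{-2r_nv}\frac{t_n}{t_n+v}\,\dd v\ \ge\ \frac{e^{-3}}8\,\ell_n\log\frac n2.
\]
These bounds have a divergent sum. By the strong Markov property, $\sup_{t<\tau_1}U_t<\infty$ a.s. Finally, for each $n$ the chain a.s.\ makes a visit to $n''$ longer than $t_n$. So the event $\{\tau_1=\infty,\ \sup_tU_t\le t_n\}$ is null for every $n$, and $\tau_1<\infty$ a.s.
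\end{proof}

If $rk(r)\to0$, this example satisfies condition (A1) of \cite{SX} uniformly in $i$, with the test functions $|x|$ and $x^2$. That condition and $\mu(\beta)<0$ therefore do not imply stability in a countable state space.

\section{Averaging and stability of asymptotically homogeneous RSDP}

Write $\theta=x/|x|\in\mathbb S^{d-1}$. In this section $Q$ is positive recurrent, and we assume the following.
\begin{itemize}
\item[(H4.1)] There are $\gamma>1$ and continuous functions $\hat b(\cdot,i)$, $\hat a(\cdot,i)$ on $\mathbb S^{d-1}$ such that, for each $i$, as $x\to0$,
\[
b(x,i)=|x|^\gamma\big(\hat b(\theta,i)+o(1)\big),\qquad a(x,i)=|x|^{\gamma+1}\big(\hat a(\theta,i)+o(1)\big).
\]
Moreover, $|b(x,i)|\le K_i|x|^\gamma$ and $\|a(x,i)\|\le K_i|x|^{\gamma+1}$ on $D$, where $\mu(K)<\infty$.
\end{itemize}
We allow $\hat a=0$, so this includes the coefficients considered in \cite[Theorem 2.8]{SX}. Put
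\[
\hat L^{(i)}=\tfrac12|x|^2\operatorname{tr}\big(\hat a(\theta,i)\nabla^2\big)+|x|\,\hat b(\theta,i)\cdot\nabla,\qquad\bar L=\sum_i\mu_i\hat L^{(i)},
\]
and let $\bar a,\bar b$ be the $\mu$-averages of $\hat a,\hat b$. We identify functions on the sphere with functions homogeneous of degree zero. Then $\bar L$ maps $C^2(\mathbb S^{d-1})$ into $C(\mathbb S^{d-1})$, and
\[
\Upsilon(\theta):=\bar L\log|x|=\bar b(\theta)\cdot\theta+\tfrac12\operatorname{tr}\bar a(\theta)-\theta^*\bar a(\theta)\theta.
\]
Let $\mathcal I$ be the set of probability measures $\nu$ on the sphere with $\nu(\bar Lf)=0$ for all smooth $f$. Following Khasminskii's formula for linear systems \cite{Kh}, define
\[
\lambda^+=\max_{\nu\in\mathcal I}\nu(\Upsilon),\qquad\lambda^-=\min_{\nu\in\mathcal I}\nu(\Upsilon).
\]
The proof below shows that $\mathcal I$ is nonempty.

\begin{thm}\label{hom}
Assume {\rm(H4.1)}. Suppose either that $R(x,i)\le K_i\varpi(|x|)$ for a modulus with $\int_0^1\varpi(r)r^{-\gamma}\dd r<\infty$, or that $\M$ is finite and $Q_x$ is continuous at $0$. Then the origin is asymptotically stable in probability if $\lambda^+<0$, and unstable in probability if $\lambda^->0$.

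If $d\ge2$, the matrix $\bar a$ is positive definite, and $\bar a,\bar b$ are H\"older continuous, then $\lambda^+=\lambda^-$.
\end{thm}

\begin{proof}
The probability measures on the sphere form a compact convex set. The minimax theorem gives, for $\vs=\pm1$,
\[
\inf_{f\in C^\infty}\max_\theta\ \vs(\Upsilon+\bar Lf)=\sup_\nu\inf_{f\in C^\infty}\vs\,\nu(\Upsilon+\bar Lf)=\sup_{\nu\in\mathcal I}\vs\,\nu(\Upsilon).
\]
Evaluating at a minimum point of $\vs f$ shows that the left side is finite. So the compact set $\mathcal I$ is nonempty.

Take $\vs=1$ if $\lambda^+<0$, and $\vs=-1$ if $\lambda^->0$. Then there is a smooth $f$ with $\vs(\Upsilon+\bar Lf)<0$ on the sphere. Put
\[
h=\big(|x|e^{f(\theta)}\big)^{\gamma-1},\qquad
\hat\beta_i(\theta)=\vs(\gamma-1)e^{-(\gamma-1)f}\,\hat L^{(i)}(\log|x|+f).
\]
Then $\sum_i\mu_i\hat\beta_i\le-c$ for some $c>0$. By (H4.1), $\vs L^{(i)}\log h=(\hat\beta_i+o(1))h$ for each $i$, and
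\[
|L^{(i)}\log h|+\Gamma^{(i)}\log h\le CK_ih,\qquad|\hat\beta_i|\le CK_i.
\]
Choose a finite set $F$ with $2C\sum_{i\notin F}\mu_iK_i\le c/4$, taking $F=\M$ if $\M$ is finite. For $i\notin F$, let $\beta_i=CK_i$. For $i\in F$, choose a smooth function $\beta_i(\theta)$ between $\hat\beta_i+c/8$ and $\hat\beta_i+c/4$. Then $\sum_i\mu_i\beta_i\le-c/2$, and
\[
|L^{(i)}\beta_j|+\Gamma^{(i)}\beta_j\le C'K_i|x|^{\gamma-1}.
\]
So (A$_\vs$) and \eqref{neg} hold after shrinking $D$ and enlarging $K$.

Since $h\asymp|x|^{\gamma-1}$, the condition on $\varpi$ gives \eqref{dini}, and Theorem \ref{main} applies. If $\M$ is finite, then $T^{-1}\int_0^TP_t\,\dd t\to\mu$, and Theorem \ref{unif}(a) applies.

Under the last assumptions, $\bar L$ is uniformly elliptic on the connected sphere. Schauder theory, the maximum principle and the Fredholm alternative give a constant $\lambda$ and $f\in C^2$ with $\Upsilon+\bar Lf=\lambda$. Integrating against $\nu\in\mathcal I$ gives $\lambda^+=\lambda^-=\lambda$.
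\end{proof}

The stability condition of \cite[Theorem 2.8]{SX} is $\sum_i\mu_i\max_\theta\hat L^{(i)}\log|x|<0$. This quantity is at least $\lambda^+$, and the analogous quantity for instability is at most $\lambda^-$. Theorem \ref{hom} thus contains that result, and in the elliptic case it reduces the undecided range to the single value $\lambda=0$. No assumption of fast switching is made. For deterministic time-varying homogeneous systems, the analogous phenomenon was established by Peuteman and Aeyels \cite{PA}.

\begin{exam}
Let $d=2$, $\M=\{1,2\}$ and $\mu=(1/2,1/2)$, with $Q_x$ continuous at $0$. Take
\[
b(x,1)=|x|^2(x_1,-3x_2),\qquad b(x,2)=|x|^2(-3x_1,x_2),\qquad\sigma(x,i)=o(|x|^2).
\]
Each drift has an unstable direction, and the average used in \cite{SX} equals $1$. However, $\Upsilon\equiv-1$. So the origin is asymptotically stable in probability, however slow the switching is.
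\end{exam}

\section{Summary}

The averaged criterion for stability, and its counterpart for instability, hold for every recurrent frozen chain under a Dini condition on the rates and a growth condition on the noise. For bounded coefficients and a positive recurrent chain, Theorem \ref{exact} determines exactly when the stability criterion is valid, and Theorem \ref{noise} shows that the order of the noise is optimal. For asymptotically homogeneous systems, the threshold is given by the averaged operator. We have not treated transient frozen chains, nor individual homogeneous systems with $\lambda^-\le0\le\lambda^+$.

\end{document}
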